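# Diffusion in intermittent maps from a finite list of cycles: Stretched exponential convergence in the stability cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how accurately the diffusion coefficient and the Lyapunov exponent of an intermittent map can be found from the itineraries and stabilities of the cycles below a cutoff $\Lambda_{\max}$. For a class of analytic maps containing the model of Dettmann and Dahlqvist, we construct an algorithm of polynomial cost and prove that its error is $O(\exp(-\Lambda_{\max}^{\kappa}))$ with an explicit $\kappa>0$. The bound is uniform through the phase transition, and the intermittency exponent need not be known. This is faster than the rate $\exp(-c\log^2\Lambda_{\max})$ which Fredholm determinants provide even without intermittency. We also prove that no method can reach $\kappa>1/2$, so the best attainable convergence is stretched exponential.

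## I. Introduction

A transport coefficient of a chaotic map can be computed from two kinds of input. The first is a formula for the map. The transfer operator can then be discretized directly. For analytic maps this is now very efficient, even in the presence of a marginal fixed point [1,2].

The second is a list of periodic orbits with their stabilities. Such a list is independent of coordinates, and it is the input of cycle expansions [3]. Searches tend to find the least unstable orbits first, so a natural list contains all cycles with stability up to some $\Lambda_{\max}$ [4]. The question is how the attainable error depends on this cutoff.

The benchmark is the Fredholm determinant of a uniformly expanding analytic map [5,6]. Cycles up to length $n$ give an error $e^{-cn^2}$, which amounts to $\exp(-c\log^2\Lambda_{\max})$. Intermittency spoils this picture. The zeta function acquires a branch point, and at the transition to anomalous diffusion plain cycle expansions converge only logarithmically [7].

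Dettmann and Dahlqvist [8] smoothed the stability ordered expansion and resummed it around the branch point, using the known intermittency exponent. They obtained three to four decimal places, including close to the transition, but no error bound. Later work has clarified the analytic structure of intermittent zeta functions and proposed further accelerations [9].

In this paper we show that the list contains much more information than these expansions extract. The diffusion coefficient $D$ and the Lyapunov exponent $\lambda$ can be computed from it with

$$|D_{\rm est}-D|+|\lambda_{\rm est}-\lambda|\le C\exp(-\Lambda_{\max}^{\kappa}). \tag{1}$$

For intermittency exponents up to and including the transition, any $\kappa<1/16$ is allowed. The precise statement is in Sec. III A, and the bound $\kappa\le1/2$ for arbitrary methods is in Sec. III E.

Our starting point is rigidity. The full set of stabilities determines an expanding map up to a smooth change of coordinates [10]. O'Hare [11] showed for $C^2$ circle maps that cycles of length $n$ do so up to an error exponentially small in $n$, and there are related finite Livšic theorems [12]. The main new step is an inequality in which the truncation error is proportional to a derivative of the *difference* between two maps. For analytic maps this error can be absorbed, leaving a remainder doubly exponentially small in $n$.

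Absorbing an error by interpolation between norms is familiar from length spectrum rigidity [13]. We also borrow Chebyshev discretization of transfer operators [1] and extrapolation by optimally truncated polynomials [14].

## II. Theory

### A. Expanding maps and interpolation

Throughout, $C$ and $c$ are positive constants which depend only on the constants in the hypotheses and may change from line to line. We write $u\asymp v$ for $c\le u/v\le C$, and $\|\cdot\|$ for the supremum norm. A function is *uniformly analytic* if it is holomorphic and bounded by $C$ within distance $c$ of its interval. Cost is the number of arithmetic operations, comparisons, exponentials and logarithms performed on real numbers.

Consider a map of $J=[0,1]$ with finitely or countably many complete increasing branches, whose inverses are $G_a$. For a word $w=a_1\dots a_k$ put $|w|=k$, $G_w=G_{a_1}\circ\dots\circ G_{a_k}$ and $J_w=G_w(J)$. The stability $\Lambda_w$ is $1/G_w'$ at the fixed point of $G_w$. With $p_a=\log G_a'$ we assume

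$$|p_a'|,\ |p_a''|\le B,\qquad G_w'\le B\vartheta^{|w|},\qquad \vartheta<1. \tag{2}$$

The chain rule gives bounded distortion,

$$G_w'\asymp|J_w|\asymp1/\Lambda_w,\qquad |G_w''|\le C|J_w|. \tag{3}$$

Hence the words with $\Lambda_w\le X$ have $O(\log X)$ letters, and there are $O(X\log X)$ of them.

We use two standard facts. First, the operator $\mathcal Lu=\sum_aG_a'\,u\circ G_a$ has a Lipschitz invariant density $\rho\asymp1$, and

$$\Big\|\mathcal L^ku-\rho\int u\Big\|_{\rm Lip}\le Ce^{-ck}\|u\|_{\rm Lip}. \tag{4}$$

All constants depend only on $B$ and $\vartheta$. This is the estimate of [15], applied to a fixed iterate.

Second [16], let $u$ be holomorphic and bounded by $M$ within a fixed distance of an interval of length $L\ge c$. If its values are known to within $\epsilon$, Chebyshev interpolation of degree $k$ has error at most

$$C\big(\epsilon\log k+MLe^{-ck/L}\big). \tag{5}$$

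Differentiation or integration multiplies this by at most a power of $k$ and $L$. For fixed $L$ and $M$, and $k\asymp\log(1/\epsilon)$, the error is $O(\epsilon^c)$ in a smaller complex neighbourhood as well.

### B. Comparing two maps through their cycles

A stability cutoff hides the smallest branches, so we must allow for a gap. A *truncated map* with parameters $\delta,\mu\le1$ is a family $G_a$, indexed by a finite ordered alphabet $A$, which satisfies (2) and the following conditions.

- The intervals $J_a$ lie in the order of $A$ and tile $J$, except for one interior gap $\Gamma$ with $|\Gamma|\le B\delta$.
- Every $J_a$ has length at least $\mu/B$. The first and last have length at least $1/B$.
- The first branch, denoted $G_*$, is linear.

Take two truncated maps $G,\tilde G$ with the same alphabet. Their gaps are to lie between the same letters, or both be absent. Put $\ell=\log(1/\delta)$, $\Delta_a=\tilde p_a-p_a$, and

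$$M_0=\max_a\|\Delta_a\|,\qquad M_1=M_0+\max_a\sup_y\big(\delta+\sqrt{y(1-y)}\big)|\Delta_a'(y)|. \tag{6}$$

**Comparison inequality.** *There is a constant $C_0$ with the following property. If $\delta$ is small and*

$$|\log\tilde\Lambda_w-\log\Lambda_w|\le\eta\le1\quad\text{for all words in }A\text{ with }\Lambda_w\le C_0\delta^{-4}\mu^{-2}, \tag{7}$$

*then*

$$M_0\le CR,\qquad R=\eta+\delta\ell M_1. \tag{8}$$

To prove this, fill each gap with an affine branch carrying a new letter $\diamond$. Condition (2) persists once $B^2\delta\le\vartheta$. If there is no gap, all statements about $\diamond$ are to be omitted.

Let $h$ be the increasing homeomorphism with $h\circ G_a=\tilde G_a\circ h$ for all letters. Define

$$H=h-{\rm id},\qquad \phi_w=\log\tilde G_w'\circ h-\log G_w'.$$

Then $\phi_{vw}=\phi_v\circ G_w+\phi_w$. At the fixed point of $G_w$, the function $\phi_w$ equals $\log(\Lambda_w/\tilde\Lambda_w)$. By (3), $\|\phi_w\|\le C$ for the words in (7), and $M_0\le C$.

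*Step 1: oscillations.* For $a\in A$ we have $\|\tilde G_a'-G_a'\|\le C|J_a|M_0$. Adding up lengths from each end of $J$ gives $\|\tilde G_a-G_a\|\le CM_0$ for all letters, including $\diamond$. Replacing one letter at a time and using (2) gives the same bound for all words. The points $G_w(0)$ are dense, so

$$\|H\|\le CM_0,\qquad \|\phi_w\|\le C|w|M_0\quad\text{for words in }A. \tag{9}$$

Next, $h(G_wy)-h(G_w0)=\int_0^yG_w'e^{\phi_w}dh$. Subtracting $\int_0^yG_w'\,ds$ and integrating by parts, we find

$$H(G_wy)-H(G_w0)=G_w'(y)H(y)-\int_0^yG_w''H\,ds+\int_0^yG_w'(e^{\phi_w}-1)\,dh. \tag{10}$$

For the words in (7), the oscillation of $H$ on $J_w$ is therefore at most $C|w||J_w|M_0$. Now write

$$\phi_a(y)=\Delta_a(y)+H(y)\int_0^1\tilde p_a'\big(y+sH(y)\big)\,ds.$$

The integral is bounded by $B$. It oscillates on $J_w$ by $O(|J_w|)$, since $|\tilde J_w|\asymp|J_w|$. Together with $\|\Delta_a'\|\le M_1/\delta$, this gives

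$${\rm osc}_{J_w}\phi_a\le C|w|\,|J_w|\,M_1/\delta\qquad(a\in A). \tag{11}$$

*Step 2: what the cycles measure.* Partition $J$ by extending each word to the right until it either ends in $\diamond$ or has $|J_w|\le\delta^2$. The resulting words have $O(\ell)$ letters. Call those ending in $\diamond$ irregular and the others regular. Regular words satisfy $|J_w|\ge c\delta^2\mu$.

We have $|J_{v\diamond}|\le C\delta|J_v|$, and words $v$ of a given length have nonoverlapping intervals. The irregular intervals thus have total length $O(\delta\ell)$. The same holds for their images under $h$.

Choose $m=O(\ell)$ with $|J_{*^m}|\asymp\delta^2$. Let $w$ be regular, let $a\in A$, and let $u$ be either $w$ or $aw$. For suitable $C_0$, the word $u*^m$ and its suffixes are covered by (7). Since $\phi_*$ is constant,

$$|\phi_u(y)+m\phi_*|\le\eta\quad\text{at some }y\in J_{*^m}.$$

Expand $\phi_u$ as a sum over the letters of $u$. Apply (11) on the intervals $J_{v*^m}$, where $v$ runs over the proper suffixes of $u$, including the empty one. Their lengths are at most $C\vartheta^{|v|}\delta^2$, so $|\phi_u(y)-\phi_u(0)|\le C\delta\ell M_1$. Subtracting the results for the two choices of $u$ gives

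$$|\phi_a(G_w0)|=|\phi_{aw}(0)-\phi_w(0)|\le CR.$$

We now use (11) on the regular intervals and (9) on the irregular ones. For $a\in A$ this yields

$$|\phi_a|\le CR\ \text{ on regular intervals},\qquad \int_J|e^{\phi_a}-1|\,dh\le CR. \tag{12}$$

*Step 3: the conjugacy.* Splitting $\int u\,dh$ over the branches gives, for continuous $u$,

$$\int(u-\mathcal Lu)\,dh=\sum_{a\in A}\int u(G_a)\,G_a'\,(e^{\phi_a}-1)\,dh+\big(|\tilde\Gamma|-|\Gamma|\big)\int u(G_\diamond)\,dh. \tag{13}$$

By (12) the sum is $O(R\|u\|)$. For $u=\rho$ the left side vanishes, so $|\tilde\Gamma|-|\Gamma|=O(R)$. Thus (13) is $O(R\|u\|)$ for every $u$.

Take $u$ with mean zero and $u'={\rm sign}\,H$. Apply this bound to each $\mathcal L^ku$ and sum over $k$ using (4). The result is

$$\int|H|\,dy=\Big|\int u\,dh\Big|\le CR.$$

For a single letter $a\in A$, the two integrals in (10) are now $O(R|J_a|)$. For $\diamond$ they are $O(R)$. Set $y=1$, where $H$ vanishes, and sum over consecutive letters. This gives $H(G_a0)=O(R)$ for all $a$. Hence

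$$|H(G_ay)|\le G_a'(y)|H(y)|+CR,$$

and iteration with (2) gives $\|H\|\le CR$.

*Step 4: the branches.* On regular intervals, $|\Delta_a|\le|\phi_a|+B\|H\|\le CR$. An irregular interval $J_{v\diamond}$ adjoins a regular one of the form $J_{vb*^k}$, where $b$ is the letter following $\diamond$. It has length at most $C\delta|J_v|$ and lies at distance at least $c|J_v|$ from both ends of $J$. By (6), $\Delta_a$ varies on it by at most $C\delta M_1$. This proves (8).

### C. Absorbing the truncation error

Let $d=\lfloor c_0/(\delta\ell)\rfloor$, with $c_0$ a small constant. For a polynomial $u$ of degree at most $d$, the Markov and Bernstein inequalities read

$$|u'|\le2d^2\|u\|,\qquad \sqrt{y(1-y)}\,|u'|\le d\|u\|.$$

If the $\Delta_a$ are such polynomials, then $M_1\le CdM_0$. The last term of (8) is at most $M_0/2$, and

$$M_0\le C\eta. \tag{14}$$

If instead the $\Delta_a$ are uniformly analytic, polynomial approximation gives $M_1\le CdM_0+Ce^{-cd}$. Therefore

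$$M_0\le C\eta+Ce^{-cd}. \tag{15}$$

Linearity of $G_*$ is only a choice of coordinate. A uniformly analytic contraction $g$, with $g'\ge c$ and fixed point $x_*$, is linearized by its Koenigs function $\varphi$:

$$\log\varphi'(x)={\rm const}+\sum_{k\ge0}\big[\log g'(g^kx)-\log g'(x_*)\big]. \tag{16}$$

Both $\varphi$ and its inverse are uniformly analytic.

This already has a consequence without intermittency. Consider two maps with the same finite number of complete increasing branches, uniformly analytic and with $c\le G_a'\le\vartheta$. Suppose their stabilities agree up to $\Lambda_{\max}$. With no gap, $\mu=1$ and $\delta\asymp\Lambda_{\max}^{-1/4}$, Eq. (15) gives, in Koenigs coordinates,

$$M_0\le C\exp\big(-c\Lambda_{\max}^{1/4}/\log\Lambda_{\max}\big). \tag{17}$$

In particular, agreement up to cycle length $n$ leaves an error $C\exp(-ce^{cn})$.

### D. Fitting the stabilities

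We now turn (14) into a procedure. Let $G$ be an unknown truncated map with uniformly analytic $p_a'$ and $|\Gamma|\ge c\mu$, where $\mu$ is a fixed power of $\delta$. We are given the stabilities up to $X=C_1\delta^{-4}\mu^{-2}$, with $C_1$ large.

A *model* $P=(P_a)$ consists of polynomials of degree at most $d$, with $P_*$ constant. Its branches have derivatives $e^{P_a}$ and are laid end to end from both ends of $J$ towards the gap. Let $\Phi(P)$ be the vector of residuals $\log\Lambda_w(P)-\log\Lambda_w$ over the words with $\Lambda_w\le X$.

Let $P^\circ$ be the Chebyshev approximation of $(p_a)$. By (9), $\|\Phi(P^\circ)\|\le Ce^{-cd}$. Consider the ball $\|P-P^\circ\|\le X^{-C_2}$, with $C_2$ large. Its members are truncated maps with slightly relaxed constants. Indeed, Markov's inequality controls the derivatives, the gap stays open, and contraction need only be checked on words of one fixed length. By (9), the words required in (7) for these models are in our list.

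Thus (14) applies to any two models in the ball. Letting one approach the other gives

$$\|\Phi'(P)v\|\ge c\|v\|.$$

The points of a model cycle solve $y_{j-1}=G_{a_j}(y_j)$ cyclically. By (2), the linearization of this system has a bounded inverse. Two implicit differentiations and Markov's inequality then give $\|\Phi''\|\le X^C$.

Apply the Gauss–Newton step $P\mapsto P-\Phi'(P)^+\Phi(P)$, where $+$ denotes the least squares inverse. After the step, the deviation from $P^\circ$ is

$$\Phi'(P)^+\big[\Phi'(P)(P-P^\circ)-\Phi(P)\big].$$

The error $\epsilon=\|P-P^\circ\|$ therefore obeys

$$\epsilon_{\rm new}\le X^C(\epsilon^2+e^{-cd}), \tag{18}$$

with $C$ independent of $C_2$. Take $C_2>C$ and $\delta$ small. From any starting point in the ball, $O(\log d)$ steps determine all $p_a$ to within $Ce^{-cd}$.

Each step has cost polynomial in $X$, because model cycles are found to the required accuracy by $O(d)$ iterations of a contraction. Errors of size $e^{-d}$ in the data merely add to $\Phi(P^\circ)$. Starting points are supplied in Sec. III C.

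## III. Application to intermittent diffusive maps

### A. The maps

The model of [7,8] is given on the cell $I=[-1/2,1/2]$ by

$$\hat f(x)=x(1+2|2x|^\alpha), \tag{19}$$

and is extended by translation. The reduced map $f$ has three complete increasing branches $-,0,+$, on which the particle jumps by $-1,0,+1$ cells. We denote their inverses by $g_-,g_0,g_+$.

Fix $0<\omega\le\alpha_-<1\le\alpha_+$, $B\ge1$ and $\vartheta<1$. Let $\mathcal C$ be the class of all such three-branch maps with the following properties.

1. The function $g_0$ is odd and $g_-(x)=-g_+(-x)$. Moreover $1/B\le g_+'\le\vartheta$ and $1/B\le g_0'\le1$.
2. The function $g_+$ is holomorphic and bounded by $B$ within distance $1/B$ of $I$.
3. For $\tau\le\tau_+=-\log2$ we have $g_0(e^\tau)=e^\tau(1-e^{\psi(\tau)})$. The function $\psi$ is holomorphic for ${\rm Re}\,\tau<-B$ and within distance $1/B$ of $(-\infty,\tau_+]$. There it satisfies
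$$|\psi(\tau)-\alpha\tau-\beta|\le Be^{\omega\,{\rm Re}\,\tau} \tag{20}$$
for some $\alpha\in[\alpha_-,\alpha_+]$ and $|\beta|\le B$.

For the model (19), the implicit function theorem shows that $g_0(x)/x$ is analytic in $x^\alpha$ near zero, with expansion $1-2^{1+\alpha}x^\alpha+\dots$. We take $B$ large and $\vartheta$ close to one, so that (19) lies in $\mathcal C$ with room to spare for every $\alpha\in[\alpha_-,\alpha_+]$.

We define

$$D=\lim_{n\to\infty}\frac{\langle(\hat f^nx-x)^2\rangle}{2n},\qquad \lambda=\lim_{n\to\infty}\frac{\langle\log(f^n)'(x)\rangle}{n}.$$

Here $x$ is uniform in $I$, which makes sense on both sides of the transition.

**Main result.** *There is an algorithm, depending only on the constants of $\mathcal C$, which takes the itineraries and stabilities of the cycles with $\Lambda_p\le\Lambda_{\max}$ and has cost polynomial in $\Lambda_{\max}$. For every $f\in\mathcal C$ and $\Lambda_{\max}\ge2$ it returns $D$, $\lambda$ and $\alpha$ with errors at most*

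$$C\exp\left(-\frac{c\,\Lambda_{\max}^{1/(12+4\alpha_+)}}{\log^{5/2}\Lambda_{\max}}\right). \tag{21}$$

The proof occupies the rest of this subsection and Secs. III B–D.

We begin with the laminar motion. Put $x_n=g_0^n(1/2)$. By (20), $x_n-x_{n+1}\asymp x_n^{1+\alpha}$, and also $x_{n+1}\ge x_n/B$. Hence $x_{n+1}^{-\alpha}-x_n^{-\alpha}\asymp1$, and

$$x_n\asymp(n+1)^{-1/\alpha}. \tag{22}$$

In the variable $\tau=\log x$, the branch $g_0$ becomes

$$\gamma(\tau)=\tau-s(\tau),\qquad s=-\log(1-e^\psi)\asymp e^{\alpha\tau}.$$

By (20), $\log\gamma'=-\alpha s+O(se^{\omega\tau})$. Summed along an orbit, the error term is a Riemann sum for $\int e^{\omega\tau}d\tau$ and is bounded. Thus $(\gamma^n)'(\tau)\asymp e^{-\alpha(\tau-\gamma^n\tau)}$. A second Riemann sum gives

$$\sum_j s(\gamma^j\tau)\,(\gamma^j)'(\tau)\le C.$$

On a disc of fixed radius about real $\tau$, Cauchy's estimate gives $|\gamma''/\gamma'|\le Cs(\tau)$. Suppose that $|(\gamma^j)'|\le2(\gamma^j)'(\tau)$ on a smaller disc for all $j<n$. The last sum then bounds $(\log(\gamma^n)')'$ there. If the radius is a small enough constant, the supposition extends to $j=n$. By induction,

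$$|(\gamma^n)'|\le C,\qquad |(\log(\gamma^n)')'|\le C \tag{23}$$

for all $n$, within a fixed distance of $(-\infty,\tau_+]$.

### B. Averages and the jump map

Let $F$ be the map which iterates $f$ up to and including the next jump. Its inverse branches are $g_a=g_0^n\circ g_\pm$, labelled by $a=(n,\pm)$. The letter $a$ lasts $n+1$ steps and produces the jump $\sigma={\rm sign}\,x$. The cycles of $F$ are those of $f$, except for the marginal point, and they have the same stabilities.

We have $g_a'\le\vartheta$ and $g_{(n,+)}=\exp\circ\gamma^n\circ\log\circ g_+$. By (23), the functions $(\log g_a')'$ are uniformly analytic. Thus Sec. II A applies to $F$. A thin complex neighbourhood of $I$ is mapped into itself by every $g_a$, and bounded distortion holds there. The functions $\mathcal L^j1$ and $\mathcal L^k(\sigma\mathcal L^j1)$, $k\ge1$, are therefore uniformly analytic.

The invariant density $\rho$ of $F$ is even. The usual inducing formulae are

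$$D=\frac{\Sigma^2}{2\bar n},\qquad \lambda=\frac{\chi}{\bar n}, \tag{24}$$

where

$$\Sigma^2=1+2\sum_{k\ge1}\int\sigma\mathcal L^k(\sigma\rho),\qquad \chi=\int\rho\log F',\qquad \bar n=2\sum_{n\ge0}\int_0^{x_n}\rho.$$

By (22), $1/\bar n\asymp(1-\alpha)_+$, with both sides zero for $\alpha\ge1$.

We recall why (24) holds for all $\alpha$. Let $k_n$ be the number of letters completed by time $n$. The ergodic theorem gives $k_n/n\to1/\bar n$, almost everywhere and boundedly. Since $\log f'$ is nonnegative and bounded, the formula for $\lambda$ follows.

For $D$, put $S_k=\sum_{j<k}\sigma\circ F^j$. By (4), $\langle S_k^2\rangle/k\to\Sigma^2$. Also by (4), the conditional mean of $\sigma\circ F^{k+j}$, given the first $k$ letters, is $O(e^{-cj})$. Adding these means to $S_k$ produces a martingale $Z_k=S_k+O(1)$ with bounded increments. As $k_n+1$ is a stopping time,

$$\big\langle(Z_{k_n+1}-Z_{\lfloor n/\bar n\rfloor})^2\big\rangle\le C\big\langle|k_n+1-\lfloor n/\bar n\rfloor|\big\rangle=o(n).$$

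The displacement is $S_{k_n}+O(1)$, which proves the formula for $D$.

To connect with Sec. II, let $y=\varphi(x)\in J$ be the Koenigs coordinate of $g_-$, and put $G_a=\varphi\circ g_a\circ\varphi^{-1}$. Set $\mu=\delta^{1+\alpha_+}$. Let $T$ be the first $n$ with $\Lambda_{(n,+)}>1/\mu$, which can be read from the list, and keep the letters with $n<T$.

Since $x_T^{1+\alpha}\asymp\mu$, the gap lies between $c\mu$ and $C\delta$. We obtain a truncated map to which Sec. II D applies, with

$$X\asymp\delta^{-(6+2\alpha_+)}. \tag{25}$$

### C. Resumming the marginal branch

Suppose the fit has been made at level $\delta$, so that the retained branches are known to within $Ce^{-cd}$. The marginal point is hidden in the gap. We first locate it by symmetry.

The function $\iota(y)=\varphi(-\varphi^{-1}y)$ linearizes $G_+=G_{(0,+)}$ at $y=1$, and $\iota(0)=1$. Hence

$$\iota(y)=\frac{1-G_+^k(y)}{1-G_+^k(0)}+O(\vartheta^k).$$

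Taking $k$ to be a small multiple of $d$ determines $\iota$ to within $Ce^{-cd}$. We pass to the coordinate

$$\xi=\tfrac12\big(y-\iota(y)\big)=\tfrac12\big(\varphi(x)-\varphi(-x)\big).$$

As a function of $x$, this is an odd diffeomorphism of $I$, uniformly analytic together with its inverse. It leaves $\Sigma^2$, $\chi$ and $\bar n$ unchanged. The new function $\psi$ is given by

$$e^{\psi_{\rm new}(\log\xi(x))}=e^{\psi(\log x)}\,\frac{x}{\xi(x)}\int_0^1\xi'\big(x-txe^{\psi(\log x)}\big)\,dt.$$

The factor multiplying $e^\psi$ is $1+O(x^2)$, and $\log\xi(x)=\log x+\log\xi'(0)+O(x^2)$. So (20) holds again with the same $\alpha$ and $\omega$, and new $\beta$ and $B$. Estimates (2)–(4), (22) and (23) also survive. Until the end of Sec. III D we work in this coordinate and call it $x$.

We now know $g_+$ to within $Ce^{-cd}$. On $[x_{n+1},x_n]$ we have $g_0=g_{(n+1,+)}\circ g_{(n,+)}^{-1}$. Hence we know $\psi$ to the same accuracy on any fixed interval $[-C,\tau_+]$.

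To continue $\psi$ towards the marginal point, put $\tau_c=-B-1$ and

$$\tau=\tau_c-\frac{2z}{1-z},\qquad \Psi(z)=(1-z)\psi(\tau)=\sum_j\Psi_jz^j.$$

The unit disc corresponds to ${\rm Re}\,\tau<-B$. By (20), $\Psi$ is bounded there, so $|\Psi_j|\le C$.

We know $\Psi$ on a real interval around zero. Interpolation (5) and Cauchy's formula give $\Psi_j$ with error $C^{j+1}e^{-cd}$. Truncate the series at a small multiple of $d$. For $-L\le\tau\le\tau_c$ we have $0\le z\le1-c/L$, so the resulting error in $\psi$ is at most $CL(e^{-cd}+Le^{-cd/L})$.

We choose $L=\lfloor\sqrt d\rfloor$ and conclude that

$$\psi\text{ is known on }[-L,\tau_+]\text{ to within }Ce^{-cL}. \tag{26}$$

By (20), the difference $\psi(1-L)-\psi(-L)$ then gives $\alpha$ to within $Ce^{-cL}$.

This also supplies the starting point for the fit at level $\delta/2$. The branches needed there have $n\le X^C$ and involve only $\tau\ge-C\log X$, well inside the range of (26). By (23), iterating the approximate $\gamma$ produces them with error $X^Ce^{-cL}$. Returning to the coordinate $y$, differentiating, taking logarithms and interpolating cost further powers of $X$. Since $L$ grows as a power of $X$, the result lies in the ball of Sec. II D whenever $\delta$ is at most a constant $\delta_0$.

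It remains to start at the fixed level $\delta_0$. Only finitely many alphabets and words occur there, and their logarithmic stabilities are bounded. So there is a finite table of maps in $\mathcal C$ such that every $f\in\mathcal C$ matches some entry in the sense of (7), with $\eta=e^{-d}$. By (15), the Chebyshev approximation of any matching entry lies in the required ball, provided $\delta_0$ is small. The table depends on neither $f$ nor $\Lambda_{\max}$.

We therefore alternate fitting and resumming, halving $\delta$ as long as $X\le\Lambda_{\max}$. Cutoffs too small to reach level $\delta_0$ are covered by the constant in (21).

### D. Evaluating the averages

We now evaluate (24) from $g_+$ and (26). Put $K=\lfloor L/\log L\rfloor$ and $N=2^K$, so that $e^{-CK}\le x_N\le e^{-cK}$. For a function $u$ define

$$V[u](x)=\sum_{n<N}\int_0^{g_0^nx}u.$$

Dropping the letters with $n\ge N$ gives

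$$\mathcal Lu=\big(V[u]\circ g_++V[u]\circ g_-\big)'+O(x_N\|u\|). \tag{27}$$

A minus sign between the two terms gives $\mathcal L(\sigma u)$ instead. Writing $\log F'$ as a sum of $\log f'$ along the laminar phase, we also have

$$\chi=2\int_0^{1/2}\log f'\,dV[\rho]+O(x_N\log N). \tag{28}$$

The integral is a bounded functional of $\rho$ in the supremum norm, since its kernel is $O(1+|\log x|)$.

The tail of $\bar n$ is not small near the transition and must be kept. By (20),

$$\int_0^{x_n}\rho=\big(1+O(x_n^\omega)\big)\,\rho(0)e^{-\beta}\int_{x_{n+1}}^{x_n}x^{-\alpha}dx.$$

Summing over $n\ge N$ gives, for all $\alpha$,

$$\frac1{\bar n}=\frac{(1-\alpha)_+}{2Q}\big(1+O(x_N^\omega)\big),\qquad Q=(1-\alpha)_+V[\rho](\tfrac12)+\rho(0)\,x_Ne^{-\psi(\log x_N)}. \tag{29}$$

For $\alpha<1$ we have $Q\asymp(1-\alpha)\bar n\asymp1$. For $\alpha\ge1$ we have $Q\asymp x_N^{1-\alpha}\ge c$. Both terms of $Q$ are nonnegative, so a small relative error in $\rho$ causes only the same relative error in $Q$. This is why the method is uniform at $\alpha=1$.

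The sums $V[u]$ have $2^K$ terms, but they can be computed by doubling. For $1\le m\le K+1$ let $\gamma_j=\gamma^{2^j}$ and $V_{m,j}=\sum_{n<2^j}e^{m\gamma^n}$. Then

$$\gamma_{j+1}=\gamma_j\circ\gamma_j,\qquad V_{m,j+1}=V_{m,j}+V_{m,j}\circ\gamma_j.$$

We represent these functions by interpolation of degree $L^2$ on $[-L,\tau_+]$. By (23) they are holomorphic and bounded by $e^{CK}$ in a fixed neighbourhood. The truncation error in (5) is thus $O(e^{-cL})$. An argument can leave the interval by at most $CNe^{-\alpha L}$. Moving it back to the endpoint causes an error of the same order, $O(e^{-cL})$.

Each doubling amplifies earlier errors by at most $C\log L$. Errors in $\gamma_j$ enter $V_{m,j}$ with one further factor $e^{CK}$. Since $(C\log L)^Ke^{CK}=e^{o(L)}$, the final error is $O(e^{-cL})$.

A polynomial $u$ of degree $K$ has monomial coefficients at most $e^{CK}\|u\|$. We therefore obtain $V[u]$ to within $Ce^{-cL}\|u\|$, with negative $x$ handled by symmetry. The derivative in (27) and the integral in (28) follow from (5). On the central branch that integral is taken in the variable $\tau$, and the omitted part $\tau<1-L$ is $O(Ne^{-L})$.

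Finally, put $K'=\lfloor K/\log K\rfloor$. We compute $\rho_{K'}=\mathcal L^{K'}1$ and then $\mathcal L^k(\sigma\rho_{K'})$ for $k\le K'$. Each application of (27) is followed by interpolation of degree $K$. The exact iterates are uniformly analytic, so the errors obey

$$\epsilon_{j+1}\le C\log K\,(\epsilon_j+e^{-cK}).$$

After $2K'$ steps they are still $O(e^{-cK})$.

By (4), replacing $\rho$ with $\rho_{K'}$ and stopping the sum for $\Sigma^2$ at $K'$ costs $O(e^{-cK'})$. Equations (24), (28) and (29) therefore give $D$ and $\lambda$ with that error. We have $K'\asymp L/\log^2L$ and $L\asymp(\delta\ell)^{-1/2}$, so (25) yields (21). Every step has cost polynomial in $\Lambda_{\max}$, and the main result is proved.

### E. The phase transition

We first note that

$$D\asymp\lambda\asymp(1-\alpha)_+ \tag{30}$$

throughout $\mathcal C$, in agreement with the linear behaviour seen in [8]. In view of (24), only lower bounds on $\chi$ and $\Sigma^2$ are needed. Clearly $\chi\ge\log(1/\vartheta)$.

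For $\Sigma^2$, put $v=\rho^{-1}\sum_{k\ge1}\mathcal L^k(\sigma\rho)$, which is uniformly Lipschitz by (4). The function $u=\sigma+v-v\circ F$ satisfies $\mathcal L(u\rho)=0$. Its iterates are therefore uncorrelated, and $\Sigma^2=\int u^2\rho$. At the fixed point $1/2$ we have $u=1$, so $u\ge1/2$ on an interval of fixed length. Thus $\Sigma^2\ge c$.

We now use the transition to limit the accuracy of every possible method.

**Lower bound.** *For large $\Lambda_{\max}$ there are two maps in $\mathcal C$ with identical lists of cycles up to $\Lambda_{\max}$. One has $D=\lambda=0$, and the other has*

$$D,\ \lambda\ge\exp\big(-C\Lambda_{\max}^{1/2}\log^{3/2}\Lambda_{\max}\big). \tag{31}$$

Write $X=\Lambda_{\max}$. The first map is (19) with $\alpha=1$. Let $\tau_j$ run over the values of $\log|x|$ at the nonzero points of its cycles with $\Lambda_p\le2X$. These include $\tau_+$.

Such a point is specified by a word and by one of the $n+1$ steps of its first letter $(n,\pm)$. By (3) and (22), $n\le C\sqrt X$, and at most $CX(n+1)^{-2}\log X$ words begin with that letter. Hence there are $O(X\log^2X)$ points, and $|\tau_j|\le C\log X$.

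Put $r=X^{1/2}\log^{3/2}X$ and

$$\Theta(\tau)=\prod_j\Big(\frac{\tau-\tau_j}{\tau+\tau_j-2}\Big)^2,\qquad W(\tau)=\frac{\tau e^{-\omega\tau}}{\Theta(\tau)}.$$

Then $|\Theta|\le1$ for ${\rm Re}\,\tau\le1$. For $|\tau|\ge r$ we have $|1/\Theta|\le\exp(CX\log^3X/r)=e^{Cr}$.

Split $W=W_++W_-$, where $W_-$ is the sum of the principal parts and $W_+$ is entire. Cauchy's formula on the circles of radii $r$ and $3r$ gives

$$|W_-|\le e^{Cr}\ \text{ for }|\tau|\ge2r,\qquad |W_+|\le e^{Cr}\ \text{ for }|\tau|\le2r.$$

Define

$$q=e^{\omega\tau}\Theta W_+=\tau-e^{\omega\tau}\Theta W_-.$$

This function is real on the real axis and has a double zero at each $\tau_j$. Use the first expression for $|\tau|\le2r$ and the second elsewhere. This gives

$$|q(\tau)-\tau|\le e^{Cr}e^{\omega\,{\rm Re}\,\tau}\qquad({\rm Re}\,\tau\le1).$$

The second map is obtained by replacing $\psi$ with $\psi-tq$, where $t=e^{-C'r}$ and $C'$ is large. It satisfies (20) with $\alpha=1-t$. Its branches still tile $I$, since $q(\tau_+)=0$. The change in $g_0$ is at most $e^{-r}$ in the $C^1$ norm. Also $g_0'=1-e^\psi(1+\psi')$ remains at most one, because $1+\psi'\ge c$ for (19) and $tq'$ is uniformly small. The new map thus belongs to $\mathcal C$.

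The double zeros preserve all cycles with $\Lambda_p\le2X$, together with their stabilities. We must also check that no other cycle enters the list. A cycle of the new map with stability at most $X$ has period at most $X^C$. At $\alpha=1$ the function $\log g_0'$ is Lipschitz, and the inverse branches do not expand. The logarithmic stabilities of this cycle for the two maps therefore differ by at most $X^Ce^{-r}$. So it is one of the preserved cycles.

The two lists are identical, and (30) gives $D,\lambda\ge ct$ for the second map. This proves (31). Any method returns the same answer for both maps, and so errs by at least half this amount on one of them.

## IV. Conclusion

A stability ordered list of cycles determines the diffusion coefficient and Lyapunov exponent of an analytic intermittent map to stretched exponential accuracy, uniformly through the phase transition. For $\alpha_+=1$, the smallest worst-case error $\mathcal E$ attainable on $\mathcal C$ satisfies

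$$\exp\big(-\Lambda_{\max}^{1/2+o(1)}\big)\le\mathcal E\le\exp\big(-\Lambda_{\max}^{1/16-o(1)}\big),$$

and the upper bound is reached at polynomial cost. The exact exponent remains open.

The results are asymptotic. The constants, including the size of the starting table, have not been optimized, and the algorithm has not been tested numerically. When a formula for the map is available, the methods of [1,2] remain the natural choice. The proof also uses analyticity and complete symbolic dynamics. An analogue of (8) for pruned maps or for flows would be the first step towards those systems.
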